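# A short proof that subset selection is asymptotically minimax under local privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye and Barg proved that subset selection attains the exact asymptotic minimax risk for estimating a discrete distribution under local differential privacy, for the losses $\ell_u^u$ with $1\le u\le2$. Their lower bound rests on a reduction to extremal mechanisms and on asymptotic normality of the posterior. We give a proof that needs neither. Privacy bounds the curvature of the log-likelihood for every possible data set. A density whose logarithm bends downward no faster than a Gaussian's is at least as spread out as that Gaussian. Both facts follow from convexity in a few lines, and together they give the sharp constant. The same proof covers $0<u<1$, gives a finite-sample lower bound, and applies to interactive protocols.

## 1. The theorem

Fix $k\ge2$ and $\epsilon>0$, and put $\lambda=e^\epsilon$. A *mechanism* $Q$ assigns to each $x\in[k]$ a probability measure $Q(\cdot\mid x)$ on an arbitrary measurable space. It is *$\epsilon$-private* if
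$$Q(S\mid x)\le\lambda\, Q(S\mid x')\qquad\text{for all }S,x,x'.$$

Let $X_1,\dots,X_n$ be i.i.d. with law $p$ in the probability simplex $\Delta\subset\mathbb R^k$. We observe $Y_j\sim Q(\cdot\mid X_j)$, generated independently. For $u>0$ and an $\mathbb R^k$-valued estimator $\hat p=\hat p(Y_1,\dots,Y_n)$, define
$$r_n(Q,\hat p)=\sup_{p\in\Delta}\mathbb E_p\sum_{i=1}^k|\hat p_i-p_i|^u,\qquad r_n(Q)=\inf_{\hat p}r_n(Q,\hat p).$$
Let $Z$ be standard normal, with density $\varphi$. Put
$$C_u=\mathbb E|Z|^u,\qquad M=\min_{1\le m\le k-1}\frac{(k-1)^2\,(m\lambda+k-m)^2}{k^2(\lambda-1)^2\,m(k-m)},\tag{1}$$
and let $d$ be a minimizing value of $m$.

The *subset selection* mechanism $Q^*$ is due to Wang et al. [4] and Ye and Barg [2]. On input $x$ it outputs a $d$-element set $S\subset[k]$, with probability proportional to $\lambda$ if $x\in S$ and to $1$ otherwise. It is $\epsilon$-private because the normalizing constant does not depend on $x$. Let $\hat p^*$ be its unbiased empirical estimator, written out in (6) below.

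**Theorem 1.**

(a) *For every $u>0$, with the infimum over all $\epsilon$-private mechanisms,*
$$\liminf_{n\to\infty}\ n^{u/2}\inf_Q r_n(Q)\ \ge\ kC_uM^{u/2}.$$

(b) *For $0<u\le2$,*
$$\lim_{n\to\infty}n^{u/2}\,r_n(Q^*,\hat p^*)=kC_uM^{u/2}.$$

*Hence, for $0<u\le2$, we have $\inf_Qr_n(Q)/r_n(Q^*,\hat p^*)\to1$. In particular,*
$$\liminf_{n\to\infty}\frac{r_n(Q)}{r_n(Q^*,\hat p^*)}\ge1\qquad\text{for every $\epsilon$-private }Q.\tag{2}$$

The main theorem of Ye and Barg [1, Theorem 3.1] is (2) for $1\le u\le2$. (They write $\lim$, and their argument bounds the lower limit.) Their Theorem 3.2 is (a) for a fixed $Q$ and $u\ge1$, and their Theorem 3.3 is (b).

## 2. Earlier proofs and what is new

The difficulty lies in the lower bound. Ye and Barg first proved it for $u=2$ in [3], and then shortened and generalized the argument in [1]. The proof in [1] has four stages.

1. Reduce to extremal mechanisms with finite output alphabet, by [2, Theorem 13].
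2. Apply asymptotic normality of the posterior on segments of length of order $n^{-1/2}$, outside a set of atypical samples.
3. Average over the segments that fill a ball, discarding the short ones.
4. Bound the Fisher information of extremal mechanisms and apply Jensen's inequality.

One can replace stages 2 and 3 by the Hájek–Le Cam local asymptotic minimax theorem [15, Theorem 8.11], but that theorem then carries the difficulty.

Later work simplifies special cases or single stages.

- For squared loss, Yoon, Park, Nam and Lee [6] give a shorter proof of an asymptotic Cramér–Rao bound that is uniform in the mechanism. The van Trees inequality also gives an elementary route to lower bounds for this loss [7, 8].
- Chen and Özgür [9] extend the van Trees inequality to $u\ge1$, including interactive protocols, but lose the sharp constant. At $u=1$ their inequality has $\sqrt{\pi/(2e)}\approx0.760$ in place of $C_1=\sqrt{2/\pi}\approx0.798$.
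- Park, Nam and Lee [10] prove finite-sample optimality among unbiased schemes. Pan [11] uses Cramér–Rao-type bounds at a fixed $p$. Such bounds need a restriction on the estimator, since a constant estimator has zero risk at one point.
- Nam, Park and Lee [12] give a general form of stage 1 for finite alphabets, with a further reduction by symmetry.

I know of no earlier proof simpler than [1] that covers all estimators and all $u\in[1,2]$.

**What is new.** The proof below removes stage 1, and replaces stages 2 and 3 by a deterministic inequality that holds for every data set. A lower bound does not require the posterior to be close to a Gaussian. A one-sided bound on the second derivative of its logarithm is enough. We therefore never locate the posterior, approximate it, or discard samples. The lower bound uses only densities, convexity and Fubini's theorem. It uses no probabilistic limit theorem and no information inequality.

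The argument also gives more than [1]: the range $0<u<1$, a finite-sample bound that is uniform in $Q$ (Proposition 4), and the sharp constant for interactive protocols (Section 6).

**What is borrowed.** The directions $v_i$, the use of a flat prior sliced along them, and the Jensen step come from [1]. Lemma 2 is the calculation of [1, Lemma 4.2], extended to all mechanisms by convexity in the spirit of [5]; see also [13, Appendix C]. Lemma 3 is a bounded-interval version of the log-convex moment comparison of Brascamp and Lieb [14, Theorem 5.1]. The upper bound follows [1], with the uniformity in $p$ made explicit. All of these are proved in full below.

## 3. Two convexity lemmas

Let $v_i\in\mathbb R^k$ have $i$th coordinate $1$ and all other coordinates $-1/(k-1)$. Its coordinates sum to zero. For $f\in\mathbb R^k$ write $\bar f=\frac1k\sum_xf_x$, so that
$$\langle f,v_i\rangle=\frac k{k-1}(f_i-\bar f).$$

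**Lemma 2.** *If $f\in(0,\infty)^k$ and $\max_xf_x\le\lambda\min_xf_x$, then*
$$\frac1k\sum_{i=1}^k\langle f,v_i\rangle^2\le\frac{\bar f^{\,2}}{M}.$$

*Proof.* By scaling, assume $f\in[1,\lambda]^k$. The function
$$f\mapsto\Big(\frac Mk\sum_i\langle f,v_i\rangle^2\Big)^{1/2}-\bar f$$
is convex, so it suffices to check the claim at the vertices of this cube. If $m$ coordinates equal $\lambda$ and the others equal $1$, then
$$\frac1k\sum_i\langle f,v_i\rangle^2=\frac{(\lambda-1)^2m(k-m)}{(k-1)^2},\qquad\bar f=\frac{m\lambda+k-m}{k}.$$
The claim is trivial for $m\in\{0,k\}$. For the other values of $m$ it is the definition (1) of $M$. ∎

For $u,A>0$ put
$$c_A=\mathbb E\big[\,|Z|^u\ \big|\ |Z|\le A\,\big].$$
Then $c_A\le A^u$, and $c_A\to C_u$ as $A\to\infty$.

**Lemma 3.** *Let $\sigma>0$, and let $J',J$ be compact intervals with $J'+[-2A\sigma,2A\sigma]\subset J$. Let $L$ be smooth and positive on $J$, with $-(\log L)''\le\sigma^{-2}$. Then for every $t\in\mathbb R$,*
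$$\int_J|s-t|^uL(s)\,ds\ \ge\ c_A\,\sigma^u\int_{J'}L(s)\,ds.$$

*Proof.* Translate and rescale so that $t=0$ and $\sigma=1$. Outside $[-A,A]$ we have $|s|^u\ge c_A$, so we are done if $J'$ misses $[-A,A]$. Otherwise $[-A,A]\subset J$. It then suffices to show that
$$\int_{-A}^A(|s|^u-c_A)L(s)\,ds\ge0,$$
because this gives $\int_J|s|^uL\ge c_A\int_JL$.

The function $g=L/\varphi$ satisfies $(\log g)''\ge0$, so it is convex. Thus $h(s)=g(s)+g(-s)$ is even and convex, and hence nondecreasing on $[0,A]$. Put $s_0=c_A^{1/u}\in[0,A]$. The definition of $c_A$ says that $\int_0^A(s^u-s_0^u)\varphi(s)\,ds=0$. Therefore
$$\int_{-A}^A(|s|^u-c_A)L(s)\,ds=\int_0^A(s^u-s_0^u)\big(h(s)-h(s_0)\big)\varphi(s)\,ds.$$
The last integrand is nonnegative, since $s^u$ and $h(s)$ are both nondecreasing. ∎

## 4. The lower bound

**Proposition 4.** *Let $u,A>0$ and $0<\delta<1$, and put*
$$K=\delta+\frac1{(1-\delta)^2M},\qquad\eta=\frac{2kA}{\sqrt{\delta n}}.$$
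*If $\eta<\delta$, then every $\epsilon$-private $Q$ and every estimator $\hat p$ satisfy*
$$r_n(Q,\hat p)\ \ge\ k\,c_A\,(nK)^{-u/2}\,(1-\eta/\delta)^{k-1}.$$

Theorem 1(a) follows at once. Multiply by $n^{u/2}$ and let $n\to\infty$, so that $\eta\to0$. Then let $A\to\infty$ and $\delta\to0$, so that $c_A\to C_u$ and $K\to1/M$.

*Proof.* **The likelihood.** Let $\mu=\frac1k\sum_xQ(\cdot\mid x)$, let $f_x$ be the density of $Q(\cdot\mid x)$ with respect to $\mu$, and let $f=(f_1,\dots,f_k)$. Almost everywhere we have $\bar f=1$ and, by privacy, $\max_xf_x\le\lambda\min_xf_x$. Set $f=(1,\dots,1)$ on the exceptional null set.

For data $y=(y_1,\dots,y_n)$ write $f^{(j)}=f(y_j)$. Under $p$, the density of the data with respect to $\nu=\mu^{\otimes n}$ is
$$L_y(p)=\prod_{j=1}^n\langle f^{(j)},p\rangle,\qquad\text{where}\quad\overline{f^{(j)}}=1,\quad\max_xf^{(j)}_x\le\lambda\min_xf^{(j)}_x.\tag{3}$$

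**The prior.** For $0<\rho<1$ let
$$B_\rho=\{p\in\Delta:\ p_x\ge(1-\rho)/k\text{ for all }x\}.$$
This is $\Delta$ shrunk about its center by the factor $\rho$, so its $(k-1)$-dimensional volume is proportional to $\rho^{k-1}$. We will average the risk over $B_\delta$. On that set, $\langle f^{(j)},p\rangle\ge1-\delta$.

**One coordinate.** Fix any data $y$, and define $\sigma_i>0$ by
$$\sigma_i^{-2}=\delta n+\frac1{(1-\delta)^2}\sum_{j=1}^n\langle f^{(j)},v_i\rangle^2.$$
At every $p\in B_\delta$,
$$-\frac{d^2}{ds^2}\log L_y(p+sv_i)\Big|_{s=0}=\sum_{j=1}^n\frac{\langle f^{(j)},v_i\rangle^2}{\langle f^{(j)},p\rangle^2}\le\sigma_i^{-2}.$$
The term $\delta n$ ensures that $2A\sigma_i\le\eta/k$. The coordinates of $v_i$ lie in $[-1,1]$, so $p+sv_i\in B_\delta$ whenever $p\in B_{\delta-\eta}$ and $|s|\le2A\sigma_i$.

Take a line in direction $v_i$ that meets $B_{\delta-\eta}$. Write it as $p=w+sv_i$ with $w_i=0$, so that $s=p_i$. Apply Lemma 3 with $t=\hat p_i(y)$, where $J$ and $J'$ are the sections of $B_\delta$ and $B_{\delta-\eta}$ by this line. Integrating over all such lines gives
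$$\int_{B_\delta}|\hat p_i(y)-p_i|^uL_y(p)\,dp\ \ge\ c_A\,\sigma_i^u\int_{B_{\delta-\eta}}L_y(p)\,dp.\tag{4}$$

**All coordinates.** Lemma 2, applied to each $f^{(j)}$, gives $\frac1k\sum_i\sigma_i^{-2}\le nK$. The function $z\mapsto z^{-u/2}$ is convex and decreasing, so $\sum_i\sigma_i^u\ge k(nK)^{-u/2}$. Summing (4) over $i$, we obtain for every $y$
$$\int_{B_\delta}\sum_i|\hat p_i(y)-p_i|^u\,L_y(p)\,dp\ \ge\ k\,c_A(nK)^{-u/2}\int_{B_{\delta-\eta}}L_y(p)\,dp.\tag{5}$$
Integrate (5) against $\nu(dy)$ and exchange the order of integration. Since $\int L_y(p)\,\nu(dy)=1$,
$$r_n(Q,\hat p)\operatorname{vol}(B_\delta)\ \ge\ k\,c_A(nK)^{-u/2}\operatorname{vol}(B_{\delta-\eta}).$$
Finally, $\operatorname{vol}(B_{\delta-\eta})/\operatorname{vol}(B_\delta)=(1-\eta/\delta)^{k-1}$. ∎

## 5. The upper bound

We now prove Theorem 1(b). Under $Q^*$, the output set contains the input with probability
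$$\alpha=\frac{d\lambda}{d\lambda+k-d}.$$
The set has $d$ elements, so by symmetry it contains any other given symbol with probability $\beta=(d-\alpha)/(k-1)$. Put
$$\gamma=\alpha-\beta=\frac{d(k-d)(\lambda-1)}{(k-1)(d\lambda+k-d)}.$$
Then $0<\beta<\alpha<1$, and (1) reads
$$M=\gamma^{-2}\,\frac dk\Big(1-\frac dk\Big).$$

The number $N_i$ of output sets that contain $i$ is binomial with parameters $n$ and $q_i=\beta+\gamma p_i$. Here $q_i\in[\beta,\alpha]$ and $\sum_iq_i=d$. The empirical estimator of [1, 2] is
$$\hat p_i^*=\frac{N_i/n-\beta}{\gamma}.\tag{6}$$
Let $W_{n,q}$ denote a binomial$(n,q)$ variable standardized to have mean $0$ and variance $1$. Then
$$n^{u/2}\,\mathbb E_p\sum_i|\hat p^*_i-p_i|^u=\gamma^{-u}\sum_i\big(q_i(1-q_i)\big)^{u/2}\;\mathbb E|W_{n,q_i}|^u.\tag{7}$$

We claim that $\mathbb E|W_{n,q}|^u\to C_u$ uniformly in $q\in[\beta,\alpha]$. For $u=2$ both sides equal $1$. For $u<2$, take any sequence $q(n)\in[\beta,\alpha]$. The standardized Bernoulli summands are uniformly bounded, so the characteristic function of $W_{n,q(n)}$ at a fixed $\xi$ is
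$$\Big(1-\frac{\xi^2}{2n}+O(n^{-3/2})\Big)^n\longrightarrow e^{-\xi^2/2}.$$
Hence $W_{n,q(n)}\to Z$ in law. The second moments equal $1$, so the variables $|W_{n,q(n)}|^u$ are uniformly integrable and their means tend to $C_u$. The sequence was arbitrary, which proves the claim.

For $0<u\le2$ the function $q\mapsto(q(1-q))^{u/2}$ is concave. Therefore
$$\gamma^{-u}\sum_i\big(q_i(1-q_i)\big)^{u/2}\le k\gamma^{-u}\Big(\frac dk\Big(1-\frac dk\Big)\Big)^{u/2}=kM^{u/2},$$
with equality when $p$ is uniform. So the supremum of (7) over $p$ tends to $kC_uM^{u/2}$. This completes the proof of Theorem 1. ∎

## 6. A by-product: interaction does not improve the constant

This section is not needed for Theorem 1. The proof of Proposition 4 used only that the data have a density of the form (3) with respect to a probability measure $\nu$ that does not depend on $p$. The vectors $f^{(j)}$ may depend on the whole of $y$.

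**Corollary 5.** *Proposition 4 and Theorem 1(a) also hold for each of the following classes of protocols.*

1. *Sequentially interactive protocols.* Here $Y_j\sim Q_j(\cdot\mid X_j,Y_1,\dots,Y_{j-1})$ takes values in a standard Borel space, and $Q_j$ is $\epsilon$-private for every history.
2. *Fully interactive protocols with countably many transcripts.* Users may speak repeatedly, in an order determined by the public transcript. Each message depends on the transcript so far, the speaker's datum, and the speaker's own independent randomness. Changing one datum changes the probability of any complete transcript by a factor of at most $\lambda$.

*Proof.* In both cases let $\nu$ be the law of the transcript when $p$ is uniform.

In case 1, let $f^{(j)}_x$ be a jointly measurable density of $Q_j(\cdot\mid x,y_1,\dots,y_{j-1})$ with respect to its average over $x$. Since $X_j$ is independent of the earlier messages, the conditional density of $Y_j$ is $\langle f^{(j)},p\rangle$. Multiplying over $j$ gives (3).

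In case 2, group the messages by speaker. As in the rectangle property of communication protocols [16], this gives
$$\mathbb P(y\mid x_1,\dots,x_n)=\prod_jg^{(j)}_{x_j}(y).$$
If $y$ has positive probability for some input, privacy implies that every vector $g^{(j)}(y)$ is positive, with coordinate ratios at most $\lambda$. Put $f^{(j)}=g^{(j)}/\overline{g^{(j)}}$. Since $\nu(\{y\})=\prod_j\overline{g^{(j)}}(y)$, averaging over the i.i.d. inputs gives (3). ∎

Thus, for $0<u\le2$, subset selection is asymptotically minimax among these protocols as well. For $u>2$ the lower bound still holds, and, as in [1], no claim is made that it is tight.
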